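\documentclass[oneside,12pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem*{introchar}{Theorem \ref{char}}
\newtheorem*{introconv}{Theorem \ref{conv}}
\newtheorem*{intromin}{Theorem \ref{min}}
\newtheorem*{introstab}{Proposition \ref{stab}}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}

\newcommand{\bbR}{\mathbb{R}}
\newcommand{\bbZ}{\mathbb{Z}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\bd}{\partial_M}

\title{Short Proofs for Dynamics on the Morse Boundary}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $G$ act geometrically on a proper geodesic space. Liu proved that an infinite order element of $G$ is Morse exactly when it fixes a point of the Morse boundary, that isometries have a convergence property on compact subsets of this boundary, and that $G$ acts minimally on it unless $G$ is virtually cyclic. We give short proofs of all three theorems, starting from the definitions. The main step measures how far an isometry fixing a boundary point shifts a ray to that point. The theory of hyperbolic groups is not used.
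\end{abstract}

\maketitle

\section{Introduction}

A hyperbolic group acts on its boundary as a convergence group, and each element of infinite order has exactly two fixed points there. To recover some of this picture in other groups, one keeps only those geodesic rays which behave as they would in a hyperbolic space. This led Charney and Sultan \cite{CS} to the contracting boundary of a CAT(0) space, and Cordes \cite{Cordes} to the Morse boundary $\bd X$ of an arbitrary proper geodesic space $X$.

Murray \cite{Murray} described the dynamics on the contracting boundary, and Liu \cite{Liu} treated the Morse boundary in general. Related results for other topologies and boundaries are due to Cashen and Mackay \cite{CM} and to Garcia, Qing and Vest \cite{GQV}. Our purpose is to simplify the proofs of Liu's theorems. The first of them \cite[Theorem 4.6]{Liu} detects Morse elements on the boundary.

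\begin{introchar}
Suppose that $G$ acts geometrically on a proper geodesic space $X$. For $g\in G$ of infinite order and any basepoint $o\in X$, these conditions are equivalent.
\begin{enumerate}
\item $g$ fixes a point of $\bd X$.
\item The geodesics $[o,g^ko]$, $k\in\bbZ$, are uniformly Morse.
\item The path $\bigcup_{k\in\bbZ}g^k[o,go]$ is a Morse quasi-geodesic, that is, $g$ is Morse.
\item $g$ fixes exactly two points of $\bd X$.
\end{enumerate}
\end{introchar}

The second \cite[Theorem 6.6]{Liu} is a convergence property. It includes weak north-south dynamics for Morse isometries (Corollary \ref{NS}).

\begin{introconv}
Let $g_n$ be isometries of a proper geodesic space $X$ such that $g_no\to p_1\in\bd X$ and $g_n^{-1}o\to p_2\in\bd X$. If $U$ is a neighborhood of $p_1$ and $K\subset\bd X\setminus\{p_2\}$ is compact, then $g_nK\subset U$ for all large $n$.
\end{introconv}

The third \cite[Theorem 6.1]{Liu} is minimality.

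\begin{intromin}
If $G$ acts geometrically on a proper geodesic space $X$ and is not virtually cyclic, then every $G$-orbit in $\bd X$ is dense.
\end{intromin}

In \cite{Liu}, the hard direction of Theorem \ref{char} is obtained by showing that Morse triangles are thin and then appealing to the proof in \cite{ABC} that cyclic subgroups of hyperbolic groups are undistorted. A separate argument, with the centers of ideal triangles from \cite{CCM}, excludes a third fixed point. For Theorem \ref{min}, a group with a global fixed point is shown to be hyperbolic, and the theory of hyperbolic groups finishes the proof. We replace these three arguments by one statement.

\begin{introstab}
Suppose that $G$ acts geometrically on a proper geodesic space $X$, and that an infinite subgroup $H$ fixes $p\in\bd X$. Then $H$ contains a Morse element $h$ such that $h^+=p$ and $\langle h\rangle$ has finite index in $H$.
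\end{introstab}

Here $h^+$ is the limit of the forward orbit of $h$. The idea is as follows. Far out along a ray to $p$, each element of $H$ acts as a translation, up to a uniform error. Only finitely many elements can translate by a bounded amount, so some $h$ translates by more than the error. The triangle inequality then shows that the powers of $h$ make linear progress toward $p$.

For Theorem \ref{conv}, the proof in \cite{Liu} passes through a pointwise statement, a locally uniform version of it and a covering argument. We only ask whether one sequence of distances is bounded.

The outside results we use are the Arzel\`a--Ascoli theorem and the standard lemma on taming quasi-geodesics. Everything else is proved here, but the tools are not new. The translation amount is the Busemann quasimorphism familiar from hyperbolic spaces (see \cite{CCMT}), and counting the elements that almost fix a point is also the idea behind the argument in \cite{ABC}. Closest point surgery is used as in \cite{Cordes}, and Lemma \ref{key} is close to the redirection lemma of \cite{QRT}. The rest of Section 3, and Section 5, reprove known facts. The proof of Theorem \ref{conv} is modeled on the hyperbolic case (see \cite{Tukia}). The passage from convergence to density of orbits follows Murray and Liu.

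Section 2 fixes definitions, and Section 3 contains what we need about Morse geodesics. Section 4 proves Proposition \ref{stab} and Theorem \ref{char}. Section 5 deals with compact subsets of the boundary, and Section 6 proves the other two theorems.

\section{Preliminaries}

Throughout, $X$ is a proper geodesic space, $o\in X$ is an arbitrary basepoint, and $|x|=d(o,x)$. We write $\cN_r(Y)$ for the closed $r$-neighborhood of $Y$ and $[x,y]$ for a geodesic from $x$ to $y$. A \emph{ray} is a geodesic ray. Convergence of geodesics means uniform convergence on compact sets. By the Arzel\`a--Ascoli theorem, a sequence of rays from $o$, or of segments from $o$ whose lengths tend to infinity, has a subsequence converging to a ray. An action is \emph{geometric} if it is isometric, proper and cocompact.

\subsection{Quasi-geodesics}
A \emph{$(\lambda,\epsilon)$-quasi-geodesic} is a map $\sigma$ from an interval to $X$ with
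\[
\lambda^{-1}|s-t|-\epsilon\le d(\sigma(s),\sigma(t))\le\lambda|s-t|+\epsilon .
\]

\begin{defn}[$\lambda$-paths]
For $\lambda\ge1$, a \emph{$\lambda$-path} is a path $\sigma$, parametrized by arc length on a closed and possibly unbounded interval, such that each subpath $\sigma[x,y]$ has length at most $\lambda d(x,y)+\lambda$.
\end{defn}

A $\lambda$-path is a $(\lambda,1)$-quasi-geodesic with closed image, and a geodesic is a $1$-path. Conversely, by the taming lemma \cite[Lemma III.H.1.11]{BH}, a $(\lambda,\epsilon)$-quasi-geodesic segment is within Hausdorff distance $\lambda+\epsilon$ of a $\lambda'$-path with the same endpoints, where $\lambda'$ depends only on $\lambda$ and $\epsilon$.

\begin{lem}[Surgery]\label{surgery}
Let $\sigma$ be a $\lambda$-path.
\begin{enumerate}
\item[(a)] Attaching geodesics of length at most $R$ to the endpoints of $\sigma$ gives a $\lambda'$-path, where $\lambda'=\lambda+2R(\lambda+1)$.
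\item[(b)] Let $w$ be a point of $\sigma$ closest to $y\in X$. Either of the two parts into which $w$ cuts $\sigma$, joined to $[w,y]$, is a $3\lambda$-path.
\end{enumerate}
\end{lem}

\begin{proof}
In (a), a subpath from $u$ to $v$ has length at most $2R+\lambda(d(u,v)+2R)+\lambda$. In (b), let $u\in\sigma$ and $v\in[w,y]$. The choice of $w$ gives $d(v,w)\le d(u,v)$, so $d(u,w)\le2d(u,v)$. The subpath from $u$ to $v$ therefore has length at most $(2\lambda+1)d(u,v)+\lambda$.
\end{proof}

\begin{lem}\label{near}
Let $\alpha$ be a ray from $o$.
\begin{enumerate}
\item[(a)] If $d(x,\alpha)\le D$, then $d(x,\alpha(|x|))\le2D$. Hence an unbounded path in $\cN_D(\alpha)$ is at finite Hausdorff distance from $\alpha$.
\item[(b)] Let $\alpha_n\to\alpha$ be geodesics from $o$, and let $x_n\to x$ in $X$. If $d(x_n,\alpha_n)\le D$ for all large $n$, then $d(x,\alpha)\le D$.
\end{enumerate}
\end{lem}

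\begin{proof}
If $d(x,\alpha(t))\le D$, then $t$ differs from $|x|$ by at most $D$. This gives (a), because $|x|$ takes all large values on an unbounded path. In (b), the points of $\alpha_n$ closest to $x_n$ have bounded parameters, so they accumulate at a point of $\alpha$.
\end{proof}

\subsection{The Morse boundary}

\begin{defn}[Morse sets]
A \emph{gauge} is a function $N\colon[1,\infty)\times[0,\infty)\to[0,\infty)$. A set $Y\subset X$ is \emph{$N$-Morse} if $\cN_{N(\lambda,\epsilon)}(Y)$ contains every $(\lambda,\epsilon)$-quasi-geodesic whose endpoints lie in $Y$. Sets sharing a gauge are \emph{uniformly Morse}. We abbreviate $N(\lambda,1)$ to $N(\lambda)$.
\end{defn}

By the taming lemma, to prove that a set is Morse with a controlled gauge it suffices to test $\lambda$-paths. By Lemma \ref{surgery}(a), a set at finite Hausdorff distance from a Morse set is Morse.

\begin{defn}[Morse boundary, \cite{Cordes}]
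Call two rays \emph{equivalent} when they are at finite Hausdorff distance. The set $\bd X$ consists of the classes $[\gamma]$ of Morse rays from $o$. The \emph{stratum} $\bd^NX$ consists of the classes of $N$-Morse rays from $o$, and carries the quotient of the compact-open topology on these rays. A subset of $\bd X$ is closed if it meets each stratum in a closed set.
\end{defn}

An isometry $g$ sends $[\gamma]$ to the class of a ray from $o$ equivalent to $g\gamma$; such a ray is constructed in Corollary \ref{geod}(c). For $x_n\in X$ and $p\in\bd X$ we write $x_n\to p$, as in \cite[Definition 5.1]{Liu}, if there is a uniformly Morse sequence of geodesics $[o,x_n]$ of which every subsequence has a further subsequence converging to a ray representing $p$.

\section{Properties of Morse geodesics}

\subsection{Paths that approach a Morse ray}

\begin{lem}\label{key}
Let $\gamma$ be an $N$-Morse ray from $o$, and let $\sigma\colon[0,\infty)\to X$ be a $\lambda$-path from $o$. If $t-d(\gamma(t),\sigma)$ is unbounded above, then $\sigma\subset\cN_{N(3\lambda)}(\gamma)$.
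\end{lem}

\begin{proof}
Let $w_t\in\sigma$ be closest to $\gamma(t)$. Then $\sigma[o,w_t]\cup[w_t,\gamma(t)]$ is a $3\lambda$-path with endpoints on $\gamma$, so it lies in $\cN_{N(3\lambda)}(\gamma)$. Since $|w_t|\ge t-d(\gamma(t),\sigma)$, the subpaths $\sigma[o,w_t]$ exhaust $\sigma$.
\end{proof}

This yields a version of \cite[Corollary 2.6]{Cordes}. What matters is that the constant $C$ does not depend on $\beta$.

\begin{cor}\label{shift}
Let $\gamma$ be an $N$-Morse ray from $o$, and put $C=2N(9)+1$. For every ray $\beta$ equivalent to $\gamma$, the limit $s=\lim_{t\to\infty}(|\beta(t)|-t)$ exists, and
\[
d(\beta(t),\gamma(t+s))\le C\quad\text{for all large }t.
\]
If $\beta(0)=o$, then $d(\beta(t),\gamma(t))\le2N(3)$ for all $t$.
\end{cor}

\begin{proof}
The function $|\beta(t)|-t$ is nonincreasing and at least $-|\beta(0)|$, so $s$ exists. Let $w\in\beta$ be closest to $o$. The segment $[o,w]$ followed by the tail of $\beta$ is a $3$-path, which lies in $\cN_{N(9)}(\gamma)$ by Lemma \ref{key}. By Lemma \ref{near}(a), $d(\beta(t),\gamma(|\beta(t)|))\le2N(9)$ for large $t$, and the first estimate follows. For the second, apply the same two lemmas to $\beta$ itself.
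\end{proof}

\subsection{Stable sets}
The usual facts about subsegments, limits and triangles of Morse geodesics (see \cite{Cordes,CH,CCM} and \cite[Section 3]{Liu}) can be proved together. We use a variant of the notion of stability of Durham and Taylor \cite{DT}.

\begin{defn}[Stable sets]
Let $\mu\colon[1,\infty)\to[0,\infty)$. A set $Y$ is \emph{$\mu$-stable} if, for all $x,y\in Y$ and all $\lambda$-paths $\sigma,\tau$ in $X$ from $x$ to $y$,
\[
\sigma\subset\cN_{\mu(\lambda)}(Y)\cap\cN_{\mu(\lambda)}(\tau).
\]
\end{defn}

\begin{lem}\label{stable}
The following sets are stable, with a function depending only on the indicated data $N,\lambda_0,\mu,R$:
\begin{enumerate}
\item[(a)] an $N$-Morse $\lambda_0$-path $\eta$;
\item[(b)] any union of $\mu$-stable sets with a common point $z$;
\item[(c)] the $R$-neighborhood of a $\mu$-stable set $Y$.
\end{enumerate}
\end{lem}

\begin{proof}
We first note that if $\sigma$ is a $\lambda$-path and $\tau$ is any path joining $x,y\in\sigma$, then
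\begin{equation}\label{reverse}
\tau\subset\cN_D(\sigma)\quad\Longrightarrow\quad\sigma[x,y]\subset\cN_{(2\lambda+1)D+\lambda}(\tau).
\end{equation}
Indeed, a point $u\in\sigma[x,y]$ cuts $\sigma$ into two closed parts. As $\tau$ is connected, some point of $\tau$ is within $D$ of a point in each part. The subpath of $\sigma$ between these two points contains $u$ and has length at most $2\lambda D+\lambda$.

Now let $\sigma,\tau$ be $\lambda$-paths between points $x,y$ of the set in question.

(a) Both paths lie in $\cN_{N(\lambda)}(\eta)$. By \eqref{reverse}, $\eta[x,y]$ lies in a uniform neighborhood of each of them. By \eqref{reverse} again, $\sigma$ lies in a uniform neighborhood of $\eta[x,y]$, and hence of $\tau$.

(b) Put $D=\mu(3\lambda)$, and let $w\in\sigma$ and $w'\in\tau$ be closest to $z$. Surgery at $w$ and $w'$ gives two $3\lambda$-paths from $x$ to $z$ and two from $y$ to $z$. Hence $\sigma$ and $\tau$ lie within $D$ of the union, and
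\[
\sigma\subset\cN_D(\tau\cup[w',z]).
\]
By symmetry assume $d(z,w')\le d(z,w)$. If $u\in\sigma$ is within $D$ of $v\in[w',z]$, then $d(z,v)\ge d(z,u)-D\ge d(z,w')-D$, so $d(v,w')\le D$. Thus $\sigma\subset\cN_{2D}(\tau)$, and \eqref{reverse} puts $\tau$ in a uniform neighborhood of $\sigma$.

(c) Join $x$ and $y$ to $Y$ by geodesics of length at most $R+1$, attach these to both paths, and use Lemma \ref{surgery}(a).
\end{proof}

\begin{cor}\label{geod}
Let $Y$ be $\mu$-stable. Every geodesic segment with endpoints in $\cN_R(Y)$, and every ray that is a limit of such segments, lies in $\cN_D(Y)$ and is $N'$-Morse, where $D$ and $N'$ depend only on $\mu$ and $R$. In particular, the following hold with $D$ and $N'$ depending only on $N$.
\begin{enumerate}
\item[(a)] A ray that is a limit of $N$-Morse geodesics from $o$ is $N'$-Morse.
\item[(b)] A ray from $o$ equivalent to an $N$-Morse ray from $o$ is $N'$-Morse.
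\item[(c)] If $\alpha=[o,x]$ and a ray $\beta$ from $x$ are $N$-Morse, then $\cN_D(\alpha\cup\beta)$ contains an $N'$-Morse ray from $o$ equivalent to $\beta$.
\end{enumerate}
\end{cor}

\begin{proof}
Stability of $\cN_R(Y)$ gives $D$. The closed set $\cN_D(Y)$ is also stable. A geodesic contained in it is uniformly Morse, as one sees by taking $\tau$ to be a subsegment in the definition of stability.

For (a), let $Y$ be the union of the given geodesics. For (b), let $Y$ be the $N$-Morse ray and use Corollary \ref{shift}. For (c), let $Y=\alpha\cup\beta$ and take a subsequential limit of the segments $[o,\beta(n)]$. It lies in $\cN_{D+|x|}(\beta)$, so it is equivalent to $\beta$ by Lemma \ref{near}(a) with basepoint $x$.
\end{proof}

\section{Morse isometries and their fixed points}

\subsection{The two poles}
For an isometry $g$, choose a geodesic $[o,go]$ and let $\eta_g=\bigcup_{k\in\bbZ}g^k[o,go]$. Write $\eta_g^+$ and $\eta_g^-$ for the forward and backward halves of this path, starting at $o$.

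\begin{defn}[Morse isometries]
The isometry $g$ is \emph{Morse} if $\eta_g$ is a bi-infinite Morse quasi-geodesic.
\end{defn}

Equivalently, $|g^no|$ is bounded below by a linear function of $n\ge0$ with positive slope, and the orbit $\langle g\rangle o$ is a Morse set. The first condition says that $\eta_g$ is a bi-infinite $\lambda$-path for some $\lambda$. Neither condition depends on any choices.

\begin{lem}\label{poles}
If $g$ is a Morse isometry, then all geodesics $[o,g^ko]$ are uniformly Morse. Moreover $g$ fixes two distinct points $g^\pm\in\bd X$, represented by rays at finite Hausdorff distance from $\eta_g^\pm$, and $g^{\pm n}o\to g^\pm$ as $n\to\infty$.
\end{lem}

\begin{proof}
The path $\eta_g$ is stable. So the geodesics $[o,g^ko]$ and their limit rays are uniformly Morse by Corollary \ref{geod}, and $[o,g^ko]$ is at uniformly bounded Hausdorff distance from $\eta_g[o,g^ko]$. By Lemma \ref{near}, every subsequential limit as $k\to\pm\infty$ is at finite Hausdorff distance from $\eta_g^\pm$. This defines $g^\pm$ and proves the convergence. The points are fixed because $g\eta_g^\pm$ and $\eta_g^\pm$ differ by a segment. They are distinct because $\eta_g$ is a quasi-geodesic.
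\end{proof}

\subsection{Stabilizers of boundary points}

\begin{prop}\label{stab}
Suppose that $G$ acts geometrically on $X$, and that an infinite subgroup $H$ fixes $p\in\bd X$. Then $H$ contains a Morse element $h$ such that $h^+=p$ and $\langle h\rangle$ has finite index in $H$.
\end{prop}

\begin{proof}
Let $\gamma$ be a ray from $o$ representing $p$. Corollary \ref{shift} gives a constant $C$ and a function $s\colon H\to\bbR$, with $s(1)=0$, such that for each $f\in H$
\begin{equation}\label{translate}
d\bigl(f\gamma(t),\gamma(t+s(f))\bigr)\le C\quad\text{for all large }t.
\end{equation}
Applying this to $f'$, $f$ and $ff'$ gives
\begin{equation}\label{additive}
|s(ff')-s(f)-s(f')|\le3C.
\end{equation}

\emph{For each $R$, only finitely many $f\in H$ satisfy $|s(f)|\le R$.}
Let $F$ be a finite set of such elements. For a sufficiently large $t$, all of them move $\gamma(t)$ by at most $R+C$. Choose $u\in G$ with $d(uo,\gamma(t))\le R_0$, where $R_0$ is a cocompactness constant. The elements of $u^{-1}Fu$ move $o$ by at most $R+C+2R_0$. By properness, the size of $F$ has a bound independent of $F$, which proves the claim.

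Since $H$ is infinite, $s$ is unbounded. As $|s(f)+s(f^{-1})|\le3C$, we can choose $h\in H$ with $a:=s(h)>3C$.

\emph{The subgroup $\langle h\rangle$ has finite index.}
For $f\in H$, the sequence $(s(h^nf))_{n\in\bbZ}$ increases by steps between $a-3C>0$ and $a+3C$, by \eqref{additive}. So every coset $\langle h\rangle f$ meets the finite set on which $|s|\le a+3C$.

\emph{The element $h$ is Morse and $h^+=p$.}
Choose $T$ such that \eqref{translate} holds for $h$ whenever $t\ge T$, and put $t_n=T+na$. Then $d(h\gamma(t_n),\gamma(t_{n+1}))\le C$ for $n\ge0$, so by induction $d(h^n\gamma(T),\gamma(t_n))\le nC$. Since $d(h^no,h^n\gamma(T))=T$, we obtain
\begin{equation}\label{progress}
|h^no|\ \ge\ t_n-d(\gamma(t_n),h^no)\ \ge\ n(a-C).
\end{equation}
Thus $\eta_h$ is a $\lambda$-path for some $\lambda$. The second inequality in \eqref{progress} also shows that $\eta_h^+$ satisfies the hypothesis of Lemma \ref{key}. By that lemma and Lemma \ref{near}(a), $\eta_h^+$ is at finite Hausdorff distance from $\gamma$, and so it is Morse. Any two points of $\eta_h$ lie in a common translate $h^{-n}\eta_h^+\subset\eta_h$, so $\eta_h$ is Morse with the same gauge. Hence $h$ is Morse and $h^+=[\gamma]$.
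\end{proof}

\subsection{The characterization theorem}

\begin{thm}\label{char}
Suppose that $G$ acts geometrically on $X$. For $g\in G$ of infinite order and any basepoint $o\in X$, these conditions are equivalent.
\begin{enumerate}
\item $g$ fixes a point of $\bd X$.
\item The geodesics $[o,g^ko]$, $k\in\bbZ$, are uniformly Morse.
\item The path $\eta_g$ is a Morse quasi-geodesic, that is, $g$ is Morse.
\item $g$ fixes exactly two points of $\bd X$.
\end{enumerate}
\end{thm}

\begin{proof}
Suppose that $g$ fixes $p$. Proposition \ref{stab}, applied to $H=\langle g\rangle$, gives a Morse element $h=g^k$ with $h^+=p$. We have $|k|\,|g^no|\ge|h^no|$, and the orbits of $\langle g\rangle$ and $\langle h\rangle$ are at finite Hausdorff distance. So $g$ is Morse, and $p$ is $g^+$ or $g^-$ according to the sign of $k$. Together with Lemma \ref{poles}, this proves $(1)\Rightarrow(3)\Rightarrow(2)$ and $(1)\Leftrightarrow(4)$.

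It remains to prove $(2)\Rightarrow(1)$. Let $\alpha_n=[o,g^no]$ be uniformly Morse. By properness $|g^no|\to\infty$, so a subsequence converges to a ray $\alpha$, which is Morse by Corollary \ref{geod}(a). The endpoints of $g\alpha_n$ are at distance $|go|$ from those of $\alpha_n$. By Corollary \ref{geod}, $g\alpha_n\subset\cN_D(\alpha_n)$ with $D$ independent of $n$. Lemma \ref{near} gives $g\alpha\subset\cN_D(\alpha)$, and then $g[\alpha]=[\alpha]$.
\end{proof}

Since (3) does not depend on the basepoint, (2) holds for one basepoint if and only if it holds for all of them.

\section{Compact subsets of the Morse boundary}

By Corollary \ref{geod}(a), the definition of the topology can be restated as follows. A set $F\subset\bd X$ is closed if and only if $[\gamma]\in F$ whenever $\gamma$ is a limit of uniformly Morse rays $\gamma_n$ from $o$ with $[\gamma_n]\in F$.

The next lemma is known; see \cite[Lemma 4.1]{CD} for the second assertion. We include a proof for completeness.

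\begin{lem}\label{compact}
A compact set $K\subset\bd X$ is closed and lies in a single stratum.
\end{lem}

\begin{proof}
If $A$ is a compact set of Morse rays from $o$, then its image $[A]$ is closed. Indeed, let $\beta_n\to\beta$ be $N$-Morse rays from $o$, with $\beta_n$ equivalent to $\alpha_n\in A$. Corollary \ref{shift} gives $d(\alpha_n(t),\beta_n(t))\le2N(3)$, so $\beta$ is equivalent to a subsequential limit of the $\alpha_n$. In particular, finite subsets of $\bd X$ are closed.

Let $\gamma_n\to\gamma$ be uniformly Morse rays from $o$ with $[\gamma_n]\in K$, and put $A_m=\{\gamma\}\cup\{\gamma_n:n\ge m\}$. The sets $[A_m]$ are closed, nested and meet $K$, so some $q\in K$ lies in all of them. Either $q=[\gamma]$, or $q=[\gamma_n]$ for infinitely many $n$, in which case again $q=[\gamma]$ because $\{q\}$ is closed. Hence $K$ is closed.

For each $q\in K$ choose a representing ray from $o$, and let $N_q$ be its least gauge. Suppose that $N_{q_n}(\lambda,\epsilon)\to\infty$ for some $\lambda,\epsilon$ and $q_n\in K$. By Corollary \ref{geod}(b), each stratum contains only finitely many $q_n$. Then every subset of the infinite set $\{q_n\}$ is closed, contradicting compactness. So $N=\sup_{q\in K}N_q$ is a gauge, and $K\subset\bd^NX$.
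\end{proof}

\section{Dynamics on the boundary}

\subsection{The convergence property}

\begin{thm}\label{conv}
Let $g_n$ be isometries of $X$ such that $g_no\to p_1\in\bd X$ and $g_n^{-1}o\to p_2\in\bd X$. If $U$ is a neighborhood of $p_1$ and $K\subset\bd X\setminus\{p_2\}$ is compact, then $g_nK\subset U$ for all large $n$.
\end{thm}

\begin{proof}
We may assume that $U$ is open. If the conclusion fails, then along a subsequence there are $q_n\in K$ with $g_nq_n\notin U$. Let $\alpha_n=[o,g_no]$ and $\beta_n=[o,g_n^{-1}o]$ be the uniformly Morse geodesics given by the hypothesis. By Lemma \ref{compact}, the $q_n$ are represented by uniformly Morse rays $\gamma_n$ from $o$. By Corollary \ref{geod}(c), the $g_nq_n$ are represented by uniformly Morse rays $\rho_n$ from $o$ with
\[
\rho_n\subset\cN_D(\alpha_n\cup g_n\gamma_n),
\]
where $D$ is independent of $n$. Pass to a subsequence along which these four sequences converge, to rays $\alpha,\beta,\gamma,\rho$. Then $[\alpha]=p_1$ and $[\beta]=p_2$. Since $K$ and the complement of $U$ are closed, $[\gamma]\in K$ and $[\rho]\notin U$. We may also assume that
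\[
r_n=d(g_n^{-1}o,\gamma_n)=d(o,g_n\gamma_n)
\]
either is bounded or tends to infinity.

If $r_n$ is bounded, then Corollary \ref{geod} gives $\beta_n\subset\cN_{D'}(\gamma_n)$ with $D'$ independent of $n$. By Lemma \ref{near}, $p_2=[\beta]=[\gamma]\in K$, a contradiction.

If $r_n\to\infty$, fix $t$. For large $n$ we have $d(\rho_n(t),g_n\gamma_n)\ge r_n-t>D$, and so $d(\rho_n(t),\alpha_n)\le D$. By Lemma \ref{near}, $[\rho]=[\alpha]=p_1\in U$, again a contradiction.
\end{proof}

Taking $g_n=g^n$ and using Lemma \ref{poles}, we recover \cite[Corollary 6.8]{Liu}.

\begin{cor}[Weak north-south dynamics]\label{NS}
If $g$ is a Morse isometry of $X$, $U$ is a neighborhood of $g^+$ and $K\subset\bd X\setminus\{g^-\}$ is compact, then $g^nK\subset U$ for all large $n$.
\end{cor}

\subsection{Minimality}
The last theorem applies in particular to a finitely generated group acting on its Cayley graph.

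\begin{thm}\label{min}
If $G$ acts geometrically on $X$ and is not virtually cyclic, then every $G$-orbit in $\bd X$ is dense.
\end{thm}

\begin{proof}
Let $p,q\in\bd X$, and let $\alpha$ be a ray from $o$ representing $p$. Choose $g_n\in G$ with $d(g_no,\alpha(n))$ bounded. By Corollary \ref{geod}, the geodesics $[o,g_no]$ are uniformly Morse and lie in a fixed neighborhood of $\alpha$, so $g_no\to p$. Their reversed translates $g_n^{-1}[g_no,o]$ are uniformly Morse as well. After passing to a subsequence, we therefore have $g_n^{-1}o\to p_2$ for some $p_2\in\bd X$.

By Proposition \ref{stab}, $G$ does not fix $q$, so the orbit $Gq$ contains a point $q'\ne p_2$. Theorem \ref{conv} with $K=\{q'\}$ shows that $g_nq'\to p$. Thus $p$ lies in the closure of $Gq$.
\end{proof}

\end{document}
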